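\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\um}{{\mathfrak m}}
\newcommand{\ucI}{\underline{\cI}}
\newcommand{\ucJ}{\underline{\cJ}}

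\begin{document}

\title[Functorial desingularization of marked ideals]
{A short proof of functorial desingularization of marked ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Resolution of singularities in characteristic zero was proved by Hironaka
\cite{Hann} in 1964. It was made canonical by Villamayor \cite{V1,V2} and by
Bierstone and Milman \cite{BMinv}, and the proof has since been simplified by
Encinas and Hauser \cite{EH}, W{\l}odarczyk \cite{W} and Koll\'ar \cite{Ko},
among others. The core of each canonical version is the desingularization of
a \emph{marked ideal}. Bierstone and Milman showed in \cite[Thm.\,1.3]{BM}
that this can be done in a way that respects both smooth morphisms and
\emph{equivalence} of marked ideals. The purpose of this article is to give a
simpler proof of their theorem, in the following form. (The terms are defined
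in Section 2.)

\begin{theorem}\label{main}
To every marked ideal $\ucI=(M,N,E,\cI,d)$ over a field of characteristic
zero, one can associate a finite sequence of admissible blowings-up with
smooth centres,
\begin{equation}\label{tower}
M=M_0\longleftarrow M_1\longleftarrow\cdots\longleftarrow M_t\,,
\end{equation}
so that:
\begin{enumerate}
\item The transform of $\ucI$ on $M_t$ has empty cosupport.
\item If $\vp:L\to M$ is smooth and $\ucJ$ is a marked ideal on $L$ which is
weak-equivalent to $\vp^*\ucI$, then the sequence associated to $\ucJ$ is the
pull-back of \eqref{tower}, with the blowings-up of empty centres omitted.
\end{enumerate}
\end{theorem}

In particular, $\vp$ lifts to smooth morphisms $L\times_MM_j\to M_j$ between
the two towers. Marked ideals that are equivalent in the sense of \cite{BM}
are weak-equivalent by definition, so Theorem \ref{main} contains
\cite[Thm.\,1.3]{BM}. It also gives a positive answer to
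\cite[Question 1.2]{BM} (see, however, \S1.1). The subvarieties carrying
$\ucJ$ and $\vp^*\ucI$ need not have the same dimension, as they must in
\cite[Thm.\,7.1]{BM} and \cite[Thm.\,1.3]{BMT}. The passage from marked ideals
to resolution of a variety is explained in \cite[\S\S1.1,\,1.3]{BM}, and we do
not revisit it.

The proof occupies Sections 2--6. It assumes only elementary facts about
smooth varieties and blowing up.

\subsection{Earlier proofs}
Induction on dimension uses hypersurfaces of maximal contact, which are local
and not unique. There are two established ways to obtain global centres
nevertheless.

The first is to resolve locally and then patch. To compare two local
resolutions, W{\l}odarczyk and Koll\'ar modify the ideal until any two maximal
contact hypersurfaces are related by an automorphism that preserves it.
Bierstone and Milman use equivalence instead. They have to prove that the order
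of an ideal along each component of $E$ is an invariant, and for this they need
exceptional blowings-up and logarithmic derivative ideals.

The second way, which is the closest to ours, is Villamayor's \cite{V2,EV}. One
works with a global family of closed sets, described locally by marked ideals,
and constructs a \emph{resolution function} on these sets. The function is
assembled from the orders of weak transforms, counts of exceptional divisors and
a combinatorial invariant. One shows that it is well defined and semicontinuous,
that its maximum locus is smooth, and that its maximum decreases. It is known
that the resulting algorithm respects a form of weak equivalence
\cite{BEV,BGV}, so for marked ideals of the same dimension we claim no priority
for the answer to \cite[Question 1.2]{BM}.

\subsection{The algorithm}
Our proof has neither a patching argument nor a resolution function. Like
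Villamayor, we resolve a family $S$ of closed sets, here called a \emph{locus},
which is given locally by marked ideals $(\cI,d)$ on subvarieties of
codimension $c$. The one quantity that has to be proved independent of choices
is Hironaka's order $\mu=\ord\cI/d$. We keep a $\IQ$-divisor $D$, initially
zero, and proceed in two steps.
\smallskip

\noindent
{\bf I.\ } As long as $\nu:=\max(\mu-\ord D)$ is positive, resolve the locus
\begin{equation}\label{formula}
T=\{\mu-\ord D\geq\nu\},\qquad\text{where}\quad D'=\s^*D+(\nu-1)F
\end{equation}
is the rule for transforming $D$ by a blowing-up $\s$ with exceptional divisor
$F$. To do this, apply the algorithm in codimension $c+1$ to $T\cap H$ for each
$H\in E$ in turn, and then to $T$.
\smallskip

\noindent
{\bf II.\ } For each subset $\La$ of $E$ in turn, blow up the components of $S$
that are contained in precisely the members of $\La$. Repeat until $S$ is empty.
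\smallskip

Every object named here is global, so there is nothing to patch. Every object
is defined from $S$, $E$ and $\mu$, so functoriality can be read off the
description. Ideals and maximal contact hypersurfaces serve only to check that
the instructions make sense and that the process stops. Moreover, $D$ is
prescribed by \eqref{formula} rather than extracted from an ideal. We therefore
never need to know that $D$ is the largest exceptional factor, or that the order
of the other factor does not increase under blowing up.

\subsection{Sources}
The ingredients are known; the simplification lies in how much becomes
unnecessary when they are combined as above. Loci are a variant of the general
basic objects of \cite{EV}. Lemma \ref{giraud} and Corollary \ref{contact} go
back to Giraud \cite{G}, the coefficient ideal of Lemma \ref{coeff} is that of
\cite{BMinv} (cf.\ \cite[Exercises 4.4]{BM}), and Theorem \ref{order} and the
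idea of its proof are Hironaka's \cite{Hid}. A divisor with a prescribed
transformation law appears in \cite{EH} as the combinatorial handicap. From
\cite{Ko} we take the sum $(\cI,d)+(\cR,e)$ of Step I and the removal of old
divisors one at a time. Nested subproblems replace an invariant in \cite{Ko},
and also in the existence proofs of Hauser and Schicho \cite{HS,S}. The centres
in Step II are the usual ones for a monomial ideal \cite[Sect.\,5]{BM}.

\section{Marked ideals and loci}
Varieties are defined over a fixed field of characteristic zero, and may be
reducible or empty. By a point we mean a closed point.

\begin{definitions}
A \emph{pair} $(M,E)$ consists of a smooth variety $M$ and a finite ordered set
$E$ of smooth hypersurfaces (the \emph{members} of $E$, not necessarily
irreducible) with simple normal crossings. A smooth closed subvariety $C$ has
\emph{normal crossings} with $E$ if, at each point of $C$, there is a regular
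system of parameters of $M$ in which $C$ and the members through the point are
coordinate subspaces. If, in addition, no member contains a component of $C$,
then $C$ is \emph{transverse} to $E$.

We use three kinds of \emph{transformations} $(M',E')\to(M,E)$:
\begin{enumerate}
\item[(a)] The blowing-up $\s$ of a smooth centre $C$ having normal crossings
with $E$. Here $E'$ consists of the strict transforms of the members of $E$,
followed by $F:=\s^{-1}(C)$.
\item[(b)] The projection $M\times\IA^1\to M$. Here $E'$ consists of the inverse
images of the members, followed by $M\times\{0\}$.
\item[(c)] A smooth morphism. Here $E'$ consists of the inverse images of the
members.
\end{enumerate}
The \emph{transform} $N'$ of a subvariety $N$ means its strict transform in case
(a), and its inverse image otherwise. Empty members of $E$ and blowings-up of
empty centres are always omitted.
\end{definitions}

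\begin{definitions}
A \emph{marked ideal} $\ucI=(M,N,E,\cI,d)$, or $(\cI,d)$ for short, is given by
a pair $(M,E)$, a smooth closed subvariety $N$ transverse to $E$, a coherent
ideal $\cI\subset\cO_N$ and an integer $d\geq1$. (A marked ideal with $d=0$
would behave exactly like $(0,1)$.) Its \emph{cosupport} is the closed set
$$
\cosupp\ucI:=\{x\in N:\ \ord_x\cI\geq d\}.
$$
A blowing-up (a) is \emph{admissible} if $C\subset\cosupp\ucI$; the
\emph{transform} $\ucI'=(M',N',E',\cI',d)$ is then given by
$\cI':=\cI_F^{-d}\,\cI\cO_{N'}$. Transformations (b) and (c) are always
admissible, with $\cI':=\cI\cO_{N'}$. We write $\vp^*\ucI$ for the transform by
a smooth morphism $\vp$.

By iteration we get \emph{admissible sequences} $M'\to\cdots\to M$. Those with
no step of kind (c) are the \emph{weak test sequences}. Marked ideals on the
same pair are called \emph{weak-equivalent} when their weak test sequences
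coincide. (\emph{Equivalence} in \cite{BM} makes the same demand of a larger
class of sequences.)
\end{definitions}

\begin{remarks}\label{easy}
(1) If $N$ is transverse to $E$ and the centre $C$ of a blowing-up (a) lies in
$N$, then $N'$ is the blowing-up of $N$ along $C$, and is transverse to $E'$.
Indeed, local equations of $N$ and of the members containing $C$ have
independent differentials, so they can be taken among the parameters defining
$C$. The assertion is then clear in the standard charts.

(2) If $C\subset H\in E$ and $C$ has normal crossings with $E\setminus\{H\}$,
then $C$ has normal crossings with $E$. In the same way, an equation of $H$ can
be taken among the parameters defining $C$.

(3) Smooth morphisms preserve orders of ideals. Blowings-up and transforms
commute with smooth base change.

(4) For marked ideals on the same $N$, put
$(\cI,d)+(\cJ,e):=(\cI^e+\cJ^d,de)$. The cosupport of a sum is the intersection
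of the cosupports, and the transform of a sum is the sum of the transforms.
\end{remarks}

\begin{definitions}
A \emph{locus} $S$ on $(M,E)$ assigns a closed set $S(M')\subset M'$ to each
\emph{$S$-admissible} sequence $M'\to\cdots\to M$. These sequences are defined
recursively. The empty sequence is $S$-admissible, and an $S$-admissible
sequence can be prolonged by any $M''\to M'$ of kind (b) or (c), or of kind (a)
with centre in $S(M')$. We require that $S(M'')$ map into $S(M')$.

After an admissible sequence, $S$ induces a locus on $(M',E')$. We denote it
again by $S$, or by $\vp^*S$ in the case of a smooth morphism $\vp$. A
\emph{resolution} of $S$ is an admissible sequence of blowings-up with
$S(M')=\emptyset$. Weak test sequences and weak equivalence are defined as
before. Since any point has normal crossings with $E'$, weak-equivalent loci
assign the same set to each weak test sequence.

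A marked ideal defines a locus, namely $M'\mapsto\cosupp\ucI'$. A \emph{chart of
codimension $c$} for $S$ is a marked ideal $\ucI=(U,N,E|_U,\cI,d)$, with $U$
open in $M$ and $N$ of pure codimension $c$ in $U$, such that every
$S$-admissible sequence restricts over $U$ to an admissible sequence
$U'\to\cdots\to U$ for $\ucI$, and
\begin{equation}\label{chart}
S(M')\cap U'=\cosupp\ucI'.
\end{equation}
We say that $S$ is \emph{presentable in codimension $c$} if such charts cover
$S(M)$.
\end{definitions}

By induction on length, it suffices to check \eqref{chart} for the sequences
that are admissible for both $S$ and $\ucI$. Transforms and open restrictions of
charts are charts. So a presentable locus stays presentable after an admissible
sequence, and is determined by any charts that cover $S(M)$.

\section{Derivations and change of codimension}
Let $N'\to N$ be the morphism induced by an admissible sequence for a marked
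ideal $(\cI,d)$, and let $b\in N'$ have image $a\in N$. For each blowing-up in
the sequence, choose a local equation $y$ of the exceptional divisor at the
image of $b$. We take $y$ among local generators of the ideal of the centre
($y=1$ off the centre). Let $m\in\cO_{N',b}$ be the product of all the $y$. Then
$$
\cI'_b=m^{-d}\,\cI\cO_{N',b}.
$$
If $P=\{z=0\}$ is a smooth hypersurface of $N$ whose transforms contain the
successive centres, then $P'$ is smooth and has local equation $z/m$.

\begin{lemma}\label{giraud}
For every derivation $\p$ of $\cO_{N,a}$, there are a derivation $\de$ of
$\cO_{N',b}$ and an element $h\in\cO_{N',b}$ such that
\begin{equation}\label{key}
\frac{\p f}{m^{q-1}}=\de\Bigl(\frac{f}{m^q}\Bigr)+qh\,\frac{f}{m^q}\,,
\qquad f\in\cO_{N,a},\quad q\geq1.
\end{equation}
In particular, if $f/m^q\in\um_b^q$, then $\p f/m^{q-1}\in\um_b^{q-1}$.
\end{lemma}

\begin{proof}
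By the quotient rule, it is enough to arrange that $\de f=m\,\p f$ for
$f\in\cO_{N,a}$, and that $\de m=hm$. For the empty sequence, take
$(m,\de,h)=(1,\p,0)$. A derivation extends along a smooth morphism. For a
blowing-up, replace $(m,\de,h)$ by $(ym,\,y\de,\,yh+\de y)$. The new local ring
is a localization of the ring obtained by adjoining the $x_i/y$, where the $x_i$
generate the ideal of the centre. It is preserved by $y\de$, because
$y\de(x_i/y)=\de x_i-(x_i/y)\de y$.
\end{proof}

\begin{corollary}[Maximal contact]\label{contact}
Let $(\cR,e)$ be a marked ideal on $N$ with $\ord_a\cR=e$. After restriction to
a neighbourhood of $a$, there is a smooth hypersurface $P\subset N$ such that
$\cosupp(\cR',e)\subset P'$ for every admissible sequence.
\end{corollary}

\begin{proof}
Take a section $f$ of $\cR$ of order $e$ at $a$. Since the characteristic is
zero, some derivative $z=\p_1\cdots\p_{e-1}f$ has order $1$ at $a$, so it
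defines a smooth hypersurface $P$ near $a$. By induction on the length of the
sequence, the centres lie in the transforms of $P$; thus $z/m$ is a local
equation of $P'$. If $b\in\cosupp(\cR',e)$, then $f/m^e\in\um_b^e$, and Lemma
\ref{giraud}, applied $e-1$ times, gives $z/m\in\um_b$.
\end{proof}

\begin{lemma}[Coefficient ideal]\label{coeff}
Let $(\cI,d)$ be a marked ideal on $N$, with $\cI=(f_1,\ldots,f_r)$. Let $z$ be
a function and $\p$ a derivation on $N$ such that $\p z=1$ and $P:=\{z=0\}$ is
transverse to $E$. Then the marked ideals
$$
(\cI,d)+(z,1)\ \text{ on }N\qquad\text{and}\qquad
\sum_{l=1}^r\sum_{i=0}^{d-1}\bigl((\p^if_l)|_P,\,d-i\bigr)\ \text{ on }P
$$
define the same locus.
\end{lemma}

\begin{proof}
Take a sequence admissible for both. Both cosupports lie in $P'$, so fix
$b\in P'$. For $f=f_l$, put $g_i:=\p^if/m^{d-i}$, $0\leq i\leq d$. Then $g_0$ is
regular at $b$, and so are the other $g_i$, since \eqref{key} gives
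$$
g_{i+1}=\de g_i+(d-i)hg_i.
$$
We must show that $\ord_bg_0\geq d$ if and only if $\ord_b(g_i|_{P'})\geq d-i$
for all $i<d$. ``Only if'' is clear from the formula.

For the converse, we prove that $\ord_bg_i\geq d-i$ by descending induction, the
case $i=d$ being trivial. Suppose that $\ord_bg_i<d-i$. The order of $g_i$ then
rises on restriction to $P'$, so the initial form $G$ of $g_i$ is divisible by
the initial form $Z$ of $z':=z/m$. Write $G=Z^sG_1$, with $s\geq1$ and
$Z\nmid G_1$. By \eqref{key}, $\de z'=1-hz'$. Hence the derivation $\bar\de$ of
degree $-1$ which $\de$ induces on the graded ring of $\cO_{N',b}$ satisfies
$\bar\de Z=1$, and
$$
\bar\de G=Z^{s-1}(sG_1+Z\,\bar\de G_1)\neq0.
$$
So $\ord_bg_{i+1}=\ord_bg_i-1<d-i-1$, contrary to the inductive assumption.
\end{proof}

\begin{corollary}\label{codim}
Let $(U,N,E|_U,\cI,d)$ be a chart of codimension $c$ for a locus $S$, and let
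$a\in S(M)\cap U$.
\begin{enumerate}
\item Suppose that $P\subset N$ is a smooth hypersurface, transverse to $E$,
such that $S(M')\cap U'\subset P'$ for every $S$-admissible sequence. Then $S$
has a chart of codimension $c+1$ at $a$.
\item If $c\geq1$, then $S$ has a chart of codimension $c-1$ at $a$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Near $a$, choose an equation $z$ of $P$ and a derivation $\p$ with $\p z=1$.
Then $(\cI,d)+(z,1)$ is also a chart, and Lemma \ref{coeff} applies.

(2) Omitting one local equation $z$ of $N$, we get a smooth $Q\supset N$ of
codimension $c-1$, transverse to $E$ near $a$. Choose a derivation $\p$ on $Q$
with $\p z=1$, lift generators of $\cI$ to functions $u_l$ on $Q$, and set
$$
f_l:=\sum_{i=0}^{d-1}\frac{(-z)^i}{i!}\,\p^iu_l\,,\qquad\text{so that}\quad
\p f_l=\frac{(-z)^{d-1}}{(d-1)!}\,\p^du_l\,.
$$
Then the $f_l|_N$ generate $\cI$, and $(\p^if_l)|_N=0$ for $0<i<d$. By Lemma
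\ref{coeff}, the marked ideal $((f_1,\ldots,f_r),d)+(z,1)$ on $Q$ defines the
same locus as $(\cI,d)$ near $a$.
\end{proof}

\section{Resolution of a presentable locus}

\begin{theorem}\label{loci}
For each $c\geq0$, one can associate a resolution $\Res_c(S)$ to every locus $S$
presentable in codimension $c$, so that:
\begin{enumerate}
\item Two such loci which are weak-equivalent have the same resolution.
\item If $\vp$ is smooth, then $\Res_c(\vp^*S)$ is the pull-back of
$\Res_c(S)$.
\end{enumerate}
\end{theorem}

By Corollary \ref{codim}(2), the locus of any marked ideal is presentable in
codimension $0$. Theorem \ref{main} therefore follows by applying $\Res_0$.

We construct $\Res_c(S)$ in this section, and verify (1) and (2) in Section 6.
The construction is by induction on $\dim M-c$. It stops as soon as
$S(M)=\emptyset$, which is the case from the outset if $c>\dim M$.

Cover $S(M)$ by finitely many charts $(U,N,E|_U,\cI,d)$ of codimension $c$.
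Since $(\cI^q,qd)$ defines the same locus as $(\cI,d)$, we can use the same $d$
in all of them. These charts are transformed along with $S$; at the beginning of
each stage below, we drop the primes from the notation. By Theorem \ref{order}
(whose proof uses only Section 2), the \emph{order}
$$
\mu(x):=\frac{\ord_x\cI'}{d}\in[1,\infty],\qquad x\in S(M'),
$$
is independent of the chart, after any admissible sequence.

In each chart, $\{\mu=\infty\}$ is the union of the components of $N$ on which
$\cI=0$. This set is therefore closed, smooth and transverse to $E$. We begin by
blowing it up, which removes those components from $N$. From now on, $\cI$ is
nonzero on every component of $N$, so its order is bounded.
\medskip

\noindent
{\bf Step I. Reduction to monomial charts.} We maintain a $\IQ$-divisor $D$ on
$M$, supported in $E$, such that $dD$ is integral and, in each chart,
\begin{equation}\label{factor}
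\cI=\cO_N(-dD)\cdot\cR\quad\text{for some ideal }\cR\subset\cO_N.
\end{equation}
(We do not require $D$ to be effective; $\cO_N(-dD)$ is a fractional ideal.)
Initially $D=0$. Let $\ord_xD$ be the sum of the coefficients of the components
of $D$ through $x$. Because $N$ is transverse to $E$,
\begin{equation}\label{w}
w(x):=\mu(x)-\ord_xD=\frac{\ord_x\cR}{d}\in\frac1d\,\IN,\qquad x\in S(M).
\end{equation}
Let $\nu$ be the maximum of $w$. If $\nu=0$, we pass to Step II. Otherwise we
perform the following \emph{round} of blowings-up, during which $\nu$ and
$e:=d\nu$ are kept fixed.

Transform $D$ by pull-back under transformations (b) and (c), and by
$$
D':=\s^*D+(\nu-1)F
$$
under a blowing-up. Define $T$ recursively by
$$
T(M'):=\{x\in S(M'):\ \mu(x)-\ord_xD'\geq\nu\}.
$$
Then \emph{$T$ is a locus with charts $(\cI,d)+(\cR,e)$.} Indeed, by \eqref{w},
$T(M)\cap U$ is the cosupport of this sum. If we blow up a centre in $T(M)$,
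then $dD'=d\,\s^*D+(e-d)F$ is integral, and
$$
\cI'=\cI_F^{-d}\,\cO_{N'}(-d\,\s^*D)\cdot\cR
=\cO_{N'}(-dD')\cdot\bigl(\cI_F^{-e}\,\cR\cO_{N'}\bigr).
$$
So \eqref{factor} persists, with $(\cR,e)$ replaced by its transform. The same
is clear for (b) and (c), and the assertion follows by induction on the length
of the sequence. We resolve $T$ in two parts.
\smallskip

\noindent
{\bf A. Removing the old divisors.} Call \emph{old} the members of $E$ at the
beginning of the round, as well as their transforms. We treat them in order.
Let $(M',E')$ be the pair reached so far, and let $H\in E'$ be the next old
member. Intersecting the sets of $T$ with the transforms of $H$ gives a locus
$T\cap H$ on the pair $(M',E'\setminus\{H\})$. This makes sense because, by
Remark \ref{easy}(2), its admissible sequences are $T$-admissible when $H$ is
restored to $E'$.

Adding $(x_H,1)$ to a chart of $T$, where $x_H$ is a local equation of $H$,
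gives a chart of $T\cap H$. By Corollary \ref{codim}(1), with $P=N'\cap H$, the
locus $T\cap H$ is presentable in codimension $c+1$. We apply
$\Res_{c+1}(T\cap H)$. Afterwards the sets of $T$ are disjoint from the
transforms of $H$.
\smallskip

\noindent
{\bf B. Using maximal contact.} Now $T(M')$ meets no old member of $E'$. Let
$b\in T(M')$, and let $a\in T(M)$ be its image at the beginning of the round.
Since $\nu$ was the maximum of $w$, we have $\ord_a\cR=e$. Corollary
\ref{contact} gives a smooth hypersurface $P\subset N$ near $a$ whose transforms
contain the sets of $T$ over a neighbourhood of $a$. By Remark \ref{easy}(1),
applied to $P$ starting with no divisors, $P'$ is transverse to the set of
members created during the round. No other member passes through $b$, so $P'$ is
transverse to $E'$ near $b$. By Corollary \ref{codim}(1), $T$ is now presentable
in codimension $c+1$. We apply $\Res_{c+1}(T)$.
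\smallskip

At the end of the round, \eqref{factor} still holds and $T$ is empty; that is,
$w<\nu$ on $S$. Since $w$ takes values in $\frac1d\IN$, we reach $\nu=0$ (or
$S(M)=\emptyset$) after finitely many rounds.
\medskip

\noindent
{\bf Step II. Monomial charts.} Now $w=0$. By \eqref{factor}, near any
$a\in S(M)$ the ideal $\cI$ is generated by a monomial $\prod x_H^{\al_H}$ in
local equations of the members through $a$. So the irreducible components of
$S(M)$ near $a$ are the sets
\begin{equation}\label{components}
N\cap\bigcap_{H\in\La}H,\qquad\La\text{ minimal such that }
\sum_{H\in\La}\al_H\geq d.
\end{equation}
For $\La\subset E$, let $C_\La$ be the union of the components of $S(M)$ that
lie in the members of $\La$ and in no other member. By transversality, $C_\La$
coincides near each of its points with the single set \eqref{components} indexed
by $\La$. Hence $C_\La$ is smooth and has normal crossings with $E$.

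Suppose that we blow up $C_\La$, and that $b\in S(M')$ lies over $a\in C_\La$.
Some $x_K$, $K\in\La$, is an equation of $F$ at $b$, and $\cI'_b$ is generated
by
$$
x_K^{\al}\prod_{H\in\La\setminus\{K\}}\Bigl(\frac{x_H}{x_K}\Bigr)^{\al_H}
\prod_{H\notin\La}x_H^{\al_H},\qquad\al:=\sum_{H\in\La}\al_H-d.
$$
Thus the charts remain monomial. Also $\al<\al_K$, since $\La$ is minimal, so
that $\mu(b)\leq\mu(a)-1/d$. Away from the centre, $\mu$ is unchanged.

We now perform a \emph{sweep}. List the subsets $\La$ of the present $E$, in the
lexicographic order of their indicator functions, and blow up $C_\La$ for each
$\La$ in turn. (Each $C_\La$ is formed on the variety reached at its turn, using
the transforms of the members of $\La$.)

Let $b$ be a point of $S$ after the sweep, with image $a\in S(M)$. Some image of
$b$ lies in one of the centres. For otherwise nothing changes near $a$ during
the sweep; but $a$ belongs to some $C_\La$, so it is in the centre when the turn
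of $\La$ comes. Therefore a sweep lowers the maximum of $\mu$ by at least $1/d$.
Since $\mu\geq1$, finitely many sweeps resolve $S$. This completes the
construction of $\Res_c(S)$.

\section{Invariance of the order}
The following theorem is Hironaka's \cite{Hid}. The case $S_1=S$ shows that
$\mu$ is well defined. All the centres in the proof lie over a single point, so
we do not need to know that weak equivalence passes to open subsets.

\begin{theorem}\label{order}
Let $S$ and $S_1$ be weak-equivalent loci on $(M,E)$. Suppose that they have
charts $(\cI,d)$ on $N$ and $(\cI_1,d_1)$ on $N_1$, of the same codimension, at
a point $a\in S(M)$. Then $\ord_a\cI/d=\ord_a\cI_1/d_1$.
\end{theorem}

\begin{proof}
Call the two numbers $\mu$ and $\mu_1$, and suppose that $\mu>\mu_1$. Choose
positive integers $i,j$ with
$$
j(\mu_1-1)<i\leq j(\mu-1).
$$
Pass to $M\times\IA^1$, with coordinate $t$ on $\IA^1$. Then blow up, $j$ times
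in succession, the point $t=0$ of the transform of the line $\{a\}\times\IA^1$.
This is a weak test sequence for $S$: the transform of the line lies in $S(M')$
where $t\neq0$, hence everywhere.

Let $F$ be the last exceptional divisor and let $n:=\dim_aN=\dim_aN_1$. Then
$Z:=F\cap N'$ and $Z_1:=F\cap N_1'$ are projective spaces of dimension $n$ over
the residue field of $a$; in particular, they are closed in $M'$. If
$x_1,\ldots,x_n$ are parameters of $N$ at $a$, then $t$ and the
$x_l':=x_l/t^j$ are coordinates on an open part of $N'$, in which $Z=\{t=0\}$
and $\cI'=t^{-jd}\,\cI\cO_{N'}$. Substituting $x_l=t^jx'_l$, we see that $\cI'$
vanishes along $Z$ to order exactly
$$
j\ord_a\cI-jd=jd(\mu-1).
$$
Likewise, $\cI_1'$ vanishes along $Z_1$ to order $jd_1(\mu_1-1)$.

Now $Z$ has normal crossings with $E'$, and is a divisor in $N'$. Blowing it up
leaves $N'$ unchanged and lowers the order of the ideal along $Z$ by $d$; the
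new exceptional divisor again cuts $N'$ in $Z$. Since $i\leq j(\mu-1)$, we can
do this $i$ times. We get a weak test sequence for $S$, and therefore for $S_1$.

Each of these last $i$ centres has dimension $n$, and lies both in the latest
exceptional divisor and in the transform of $N_1$. By induction, each of them is
$Z_1$. So $\cI_1'$ vanishes along $Z_1$ to order at least $id_1$. This says that
$j(\mu_1-1)\geq i$, a contradiction.
\end{proof}

\section{Functoriality}
We prove assertions (1) and (2) of Theorem \ref{loci}, again by induction on
$\dim M-c$. Note first that the charts in Section 4 were used only in
verifications. The centres were defined from the sets $S(M')$, the ordered sets
$E'$, the function $\mu$ and the rule $\Res_{c+1}$.

\subsection{Weak equivalence}
After any weak test sequence, weak-equivalent loci are still weak-equivalent.
They have the same sets and, by Theorem \ref{order}, the same function $\mu$. So
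the first centre $\{\mu=\infty\}$ is the same for both. In each round, $D$ and
$\nu$ are the same, the two loci $T$ are weak-equivalent, and so are the two
loci $T\cap H$. The rounds therefore agree, by the inductive assumption. The
sweeps depend only on the sets $S(M')$ and on $E'$.

\subsection{Smooth morphisms}
Let $\vp:L\to M$ be smooth; we also write $\vp$ for its base changes along the
tower. By Remark \ref{easy}(3), applied in charts, pull-back commutes with
transforms of presentable loci and preserves $\mu$. In particular, the first
centres correspond.

Suppose that the two constructions correspond up to the beginning of a round for
$S$, the divisor on $L$ being $\vp^*D$. If the image of $\vp$ misses $T(M)$,
then all centres of the round pull back to the empty set, and nothing changes on
$L$. Otherwise, $\nu$ is also the maximum of $w\circ\vp$, so the next round for
$\vp^*S$ resolves $\vp^*T$. This round is the pull-back of the round for $S$, by
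the inductive assumption applied to each $T\cap H$ and then to $T$. (A member
$H$ with empty inverse image contributes only empty centres.) In either case,
the divisors $D$ again correspond at the end of the round.

When Step I ends for $S$, we have $w\circ\vp=0$, so it has also ended for
$\vp^*S$. Finally, \eqref{components} shows that the formation of $C_\La$
commutes with $\vp$, and omitting empty members does not change the order of the
remaining subsets $\La$. So each sweep pulls back to a sweep. This proves
Theorem \ref{loci}, and with it Theorem \ref{main}. \hfill$\Box$

\section{Comparison with the Bierstone--Milman algorithm}

\subsection{What is omitted}
We have used analogues of the maximal contact and coefficient ideal
constructions of \cite[Sect.\,4]{BM}, and of \cite[Thm.\,6.1]{BM}. The calculus
of derivative ideals in \cite[Sect.\,3]{BM} is replaced by the identity
\eqref{key}. Exceptional blowings-up, the invariance of orders along divisors
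\cite[Thm.\,6.2]{BM} and the patching arguments of
\cite[Claim 5.1, Sect.\,7]{BM} have no counterpart here, and the invariance of
the companion ideal \cite[Cor.\,5.3]{BM} is built into the definition of $T$.

On the other hand, we do not exhibit the centres as maximum loci of a local
invariant, as is done in \cite[Thm.\,7.1]{BM}. Nor are our centres always those
of \cite{BM}. The following example shows that they cannot be, because the
algorithm of \cite{BM} does not respect weak equivalence.

\subsection{Example}
Let $M=N=\IA^3$, let $E$ consist of the three coordinate planes, and put
$$
\ucI=\bigl((xyz),\,2\bigr),\qquad
\ucJ=\bigl((xyz,\,x^2y^2,\,y^2z^2,\,z^2x^2),\,2\bigr).
$$
By Lemma \ref{giraud}, if $xyz/m^2\in\um_b^2$, then $xy/m$, $yz/m$ and $zx/m$
lie in $\um_b$. So $\ucI$ and $\ucJ$ define the same locus, and are
weak-equivalent. Their cosupport is the union of the three axes.

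The algorithm of \cite[Sect.\,5]{BM} treats $\ucI$ as a monomial, and first
blows up an axis. The ideal of $\ucJ$ has no monomial factor and attains its
maximum order $3$ only at the origin, so for $\ucJ$ the same algorithm first
blows up the origin. Our construction starts in both cases with $D=0$,
$\nu=3/2$ and $T(M)=\{0\}$, and its first centre is the origin.

\end{document}
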